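\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A theorem of Li and Ma on representation functions]
{A short proof of a theorem of Li and Ma on representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a linear form whose coefficients are positive integers, taking the
values $b_0<b_1<\cdots<b_m$ ($m\ge 1$) with arbitrary multiplicities. Suppose
that some prime power divides $b_0$ and none of $b_1,\dots,b_m$. Li and Ma
proved that the representation function of an infinite set with respect to
such a form is never eventually constant. We give a short, self-contained
proof. It uses one linear map on ordinary power series, one induction, and
Gauss's lemma.
\end{abstract}

\maketitle

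\section{Introduction}

Let $\mathcal A$ be an infinite set of non-negative integers, and let
$$r(n,\mathcal A)=\#\{(a,a')\in\mathcal A^2\mid a+a'=n\}.$$
The study of this function goes back to Erd\H{o}s and Tur\'an \cite{ET} and to
Dirac \cite{Dirac}. It is never eventually constant, as its parity already
shows. With unequal coefficients, however, constancy is possible.

\smallskip
\textbf{Example} (Moser \cite{Moser}): Fix $k\ge2$, and let $\mathcal A$
consist of the integers whose digits in base $k^2$ are all less than $k$. Each
$n\ge0$ equals $a+ka'$ for exactly one pair $(a,a')\in\mathcal A^2$.

\smallskip
\textbf{Question} (S\'ark\"ozy and S\'os \cite{SS}): Which linear forms admit
an infinite set $\mathcal A$ with an eventually constant representation
function?

\smallskip
To discuss the known answers, fix positive integers $b_0<b_1<\cdots<b_m$ and
$e_0,\dots,e_m$. Put $\mathrm M=\{(b_0,e_0),\dots,(b_m,e_m)\}$, and let
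$r_{\mathrm M}(n,\mathcal A)$ count the solutions of
$$n=\sum_{i=0}^m b_i(a_{i,1}+\cdots+a_{i,e_i}),\qquad a_{i,j}\in\mathcal A.$$
Cilleruelo and Ru\'e \cite{CR} showed that, in two variables, Moser's forms
are the only ones. Ru\'e \cite{Rue} excluded the forms with
$\gcd(e_0,\dots,e_m)>1$. The subject of this paper is the following result
\cite[Theorem 1.2]{LM}.

\begin{theorem}[Li and Ma]\label{main}
Let $m\ge1$, and suppose that a prime power $p^t$ satisfies
\begin{equation}\label{hyp}
p^t\mid b_0,\qquad p^t\nmid b_i\quad(1\le i\le m).
\end{equation}
If $\mathcal A$ is an infinite set of non-negative integers, then
$r_{\mathrm M}(n,\mathcal A)$ is not eventually constant.
\end{theorem}

Later, Ru\'e and Spiegel \cite{RS} used radial limits at roots of unity and
multivariate recurrences to reach the same conclusion when each coefficient is
a non-empty product of distinct members of a fixed family of pairwise coprime
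integers greater than $1$. Neither result contains the other: the coefficients
$(4,6,9)$ fall only under Theorem \ref{main}, and $(6,10,15)$ only under
\cite{RS}.

Our proof keeps the outline of \cite{LM}: pass to the cyclotomic factors, show
that a certain sequence of exponents has finite support, and use Gauss's
lemma. (Cyclotomic factors were brought into the problem in \cite{CR}.) The
difference lies in how these steps are done. Li and Ma construct a ring of
fractional power series, solve the functional equation there, and work out
when the solution is an ordinary power series. We never solve the equation,
and apply a linear map directly to a hypothetical solution. Finite support
then comes from a short induction, with no formula for the exponents. Finally,
adding up the exponents replaces the study of cyclotomic multiplicities in
\cite[Section 5]{LM} and \cite{RS}.

\section{The idea of proof: From generating functions to exponents}

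We begin with the usual translation \cite{Dirac,Moser,LM}. Suppose that
$\mathcal A$ is infinite and $r_{\mathrm M}(n,\mathcal A)=c$ for all large
$n$. Infinitely many integers are represented, so $c\ne0$. Translating
$\mathcal A$ only shifts $r_{\mathrm M}$, so we may take $\min\mathcal A=0$.
Then
$$P(x)=(1-x)\sum_{n\ge0}r_{\mathrm M}(n,\mathcal A)x^n$$
lies in $\mathbb Z[x]$, with $P(0)=1$ and $P(1)=c$, and the series
$f(x)=\sum_{a\in\mathcal A}x^a$ satisfies
\begin{equation}\label{fe}
\prod_{i=0}^m f(x^{b_i})^{e_i}=\frac{P(x)}{1-x}.
\end{equation}
Hence Theorem \ref{main} follows from the stronger statement below, which is
\cite[Theorem 2.2]{LM}.

\begin{theorem}\label{formal}
Let $m\ge1$ and assume \eqref{hyp}. If $P\in\mathbb Z[x]$, $P(0)=1$ and
$P(1)\ne0$, then no $f\in\mathbb C[[x]]$ satisfies \eqref{fe}.
\end{theorem}

The idea is as follows. If $f$ were a finite product $\prod(1-x^n)^{g_n}$ with
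$g_n\in\mathbb Z$, comparing orders at $x=1$ in \eqref{fe} would give
$(\sum e_i)(\sum g_n)=-1$, which is absurd. Section 3 provides a map that
removes the non-cyclotomic factors of $P$. Section 4 shows that, once they are
gone, the solution is such a finite product. Section 5 puts the two together.

Throughout, $\log$ is the formal logarithm on $1+x\mathbb C[[x]]$. For a
sequence $(u_n)_{n\ge1}$, we set $u_r=0$ when the positive rational $r$ is not
an integer.

\section{A linear map on power series}

\begin{lemma}\label{map}
For each positive integer $N$, there is a $\mathbb C$-linear map
$T\colon x\mathbb C[[x]]\to x\mathbb C[[x]]$ with the following properties.
\begin{enumerate}
\item If $b\mid N$, then $T(F(x^b))=(TF)(x^b)$ for all $F$.
\item For $\alpha\in\mathbb C^*$, the series $\log(1-\alpha x)$ is fixed by
$T$ if $\alpha^N=1$, and is sent to $0$ if $\alpha$ is not a root of unity.
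\end{enumerate}
\end{lemma}

\begin{proof}
By Vandermonde's determinant, the sequences $(\beta^k)_{k\ge0}$ with
$\beta\in\mathbb C^*$ are linearly independent. So there is a linear
functional $L$ on the space of complex sequences which sends
$(\beta^k)_{k\ge0}$ to $1$ if $\beta=1$, and to $0$ otherwise. Define
$$T\Big(\sum_{n\ge1}u_n\frac{x^n}{n}\Big)=\sum_{n\ge1}u_n^*\frac{x^n}{n},
\qquad\text{where}\quad u_n^*=L\big((u_{n(1+kN)})_{k\ge0}\big).$$

(1) Substituting $x^b$ for $x$ replaces $u_n$ by $bu_{n/b}$. So we need
$$L\big((u_{n(1+kN)/b})_{k\ge0}\big)=u^*_{n/b}.$$
If $b\mid n$, this is the definition. If $b\nmid n$, both sides are $0$,
because $b$ is coprime to every $1+kN$.

(2) Here $u_n=-\alpha^n$, so
$u_n^*=-\alpha^nL\big(((\alpha^{nN})^k)_{k\ge0}\big)$. This equals $u_n$ if
$\alpha^{nN}=1$, and $0$ otherwise.
\end{proof}

Separating exponentials along a progression is an idea from the proof of
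\cite[Theorem 4.2]{LM}, where it is applied to the coefficients of the
explicit fractional solution.

\section{The recurrence for the exponents}

\begin{lemma}\label{rec}
Assume \eqref{hyp} and $\gcd(e_0,\dots,e_m)=1$. Let $(g_n)_{n\ge1}$ be a
complex sequence, and put
\begin{equation}\label{conv}
c_n=\sum_{i=0}^m e_i\,g_{n/b_i}\qquad(n\ge1).
\end{equation}
If the $c_n$ are integers and only finitely many are nonzero, then the same is
true of the $g_n$.
\end{lemma}

\begin{proof}
At the index $nb_0$, Equation \eqref{conv} reads
\begin{equation}\label{step}
e_0g_n=c_{nb_0}-\sum_{i=1}^m e_i\,g_{nb_0/b_i}.
\end{equation}
The indices $nb_0/b_i$ in the sum are less than $n$. By induction, all $g_n$
are rational.

\textbf{Finiteness}: For positive rationals $r$, define the multiplicative
weight
$$w(r)=r\,b_m^{\ord_p(r)},$$
where $\ord_p(r)$ is the exponent of $p$ in $r$. For $1\le i\le m$, condition
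\eqref{hyp} gives $w(b_i)\le b_m\cdot b_m^{t-1}\le w(b_0)$. Also
$w(b_0)\ge1$. So every index on the right of \eqref{step} has weight at least
$w(n)$.

Choose $W$ such that $c_n=0$ whenever $w(n)>W$. By \eqref{step} and induction
on $n$, we get $g_n=0$ whenever $w(n)>W$. Since $w(n)\ge n$, this includes all
$n>W$.

\textbf{Integrality}: We repeat the standard proof of Gauss's lemma. Let $D$
be the least common denominator of the $g_n$, and suppose that a prime $q$
divides $D$. By the minimality of $D$, there is a least $n$ with
$q\nmid Dg_n$. There is also a least $j$ with $q\nmid e_j$. In
$$Dc_{nb_j}=\sum_{i=0}^m e_i\cdot Dg_{nb_j/b_i},$$
the terms with $i<j$ are multiples of $q$ by the choice of $j$, and those with
$i>j$ by the choice of $n$. The term $i=j$ is not a multiple of $q$, although
the left side is. This contradiction shows that $D=1$.
\end{proof}

The weight $w$ expresses the trade-off between size and divisibility by $p$
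that underlies \cite[Theorem 4.7]{LM}.

\section{Proof of Theorem \ref{formal}}

\begin{proof}
Suppose that $f$ satisfies \eqref{fe}. Then $f(0)^{e_0+\cdots+e_m}=1$, so
after dividing $f$ by $f(0)$ we may assume $f(0)=1$. Let
$e=\gcd(e_0,\dots,e_m)$. Replacing $f$ by $f^e$ and each $e_i$ by $e_i/e$, we
may also assume $e=1$.

Write $P(x)=\prod_j(1-\alpha_jx)$ with $\alpha_j\in\mathbb C^*$, and let
$Q(x)$ be the product of those factors for which $\alpha_j$ is a root of
unity. The cyclotomic polynomials $\Phi_d$ are irreducible over $\mathbb Q$,
and $P(1)\ne0$. Hence $Q$ is a (possibly empty) product of polynomials
$$\Phi_d(x)=\prod_{n\mid d}(1-x^n)^{\mu(d/n)},\qquad d\ge2,$$
where $\mu$ is the M\"obius function. In each of them the exponents add up to
$0$. Therefore
\begin{equation}\label{cyc}
\frac{Q(x)}{1-x}=\prod_{n\ge1}(1-x^n)^{c_n},\qquad\sum_{n\ge1}c_n=-1,
\end{equation}
where the $c_n$ are integers and only finitely many are nonzero.

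Let $N$ be a common multiple of $b_0,\dots,b_m$ and of the orders of the roots
of unity among the $\alpha_j$. Take $T$ from Lemma \ref{map} and put
$F=T\log f$. The logarithm of \eqref{fe} is the finite linear relation
$$\sum_{i=0}^m e_i\log f(x^{b_i})=\sum_j\log(1-\alpha_jx)-\log(1-x).$$
Applying $T$ to it, we obtain
\begin{equation}\label{proj}
\sum_{i=0}^m e_iF(x^{b_i})=\log\frac{Q(x)}{1-x}=\sum_{n\ge1}c_n\log(1-x^n).
\end{equation}

Since $\log(1-x^n)$ begins with $-x^n$, each element of $x\mathbb C[[x]]$ has
a unique expansion in these series. Write $F=\sum_{n\ge1}g_n\log(1-x^n)$.
Comparing the coefficients of $\log(1-x^n)$ in \eqref{proj} gives exactly
\eqref{conv}. By Lemma \ref{rec}, the $g_n$ are integers and only finitely
many are nonzero. Summing \eqref{conv} over $n$ and using \eqref{cyc}, we get
$$(e_0+\cdots+e_m)\sum_{n\ge1}g_n=-1.$$
This is impossible, because $e_0+\cdots+e_m\ge m+1\ge2$. Theorem \ref{formal}
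is proved, and with it Theorem \ref{main}.
\end{proof}

\section{Remarks}

The proof gives a little more. Replace the right side of \eqref{fe} by any
$G\in\mathbb Q(x)$ with $G(0)=1$, and factor its numerator and denominator as
in Section 5. The only change is that $\sum c_n$ becomes the order of $G$ at
$x=1$. So, under \eqref{hyp}, a solution can exist only if this order is
divisible by
$$\frac{e_0+\cdots+e_m}{\gcd(e_0,\dots,e_m)}.$$
An eventually periodic sequence of non-negative integers, not eventually zero,
has a rational generating function with a simple pole at $1$. Thus Theorem
\ref{main} remains true with ``periodic'' in place of ``constant''.

Condition \eqref{hyp} enters only in the finiteness part of Lemma \ref{rec},
and it cannot simply be dropped there. For Moser's form, $c_1=-1$ is the only
nonzero $c_n$, while $g_{k^j}=(-1)^{j+1}$ for all $j\ge0$. Further examples
with $b_0=1$ are given by Kiss and S\'andor \cite{KS}, who classified the
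forms with distinct coefficients for which some set represents every $n\ge0$
exactly once.

\end{document}
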